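\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\set}[2]{\{\,{#1} \mid {#2} \,\}}
\newcommand{\nbd}[2]{\mathcal{N}_{#2}({#1})}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Geometrical finiteness and finite volume]{Geometrical finiteness and
convex cores of finite volume for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


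\begin{abstract}
We prove that a finitely generated discrete group of isometries of a Hadamard
manifold with pinched negative curvature is geometrically finite if and only
if a neighborhood of its convex core has finite volume.  Bowditch's version of
this criterion assumes a bound on the orders of finite subgroups, and he asked
whether the bound is needed.  Hamilton showed that it is needed for infinitely
generated groups.  Our theorem settles the remaining case, in which Selberg's
Lemma is not available.

We also show that the convex core of a finitely generated, geometrically
infinite group has at least linear volume growth.  Without finite generation,
we prove that a group whose convex core has a neighborhood of finite volume is
an ascending union of geometrically finite subgroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Geometrically finite Kleinian groups were first singled out by Ahlfors
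\cite{Ahlfors66}, by means of their fundamental polyhedra.  Thurston later
described them in terms of the convex core of the quotient \cite{Thurston}.
He used the following two conditions.
\begin{enumerate}
\item The thick part of the convex core is compact.
\item For some $\eta>0$, the $\eta$--neighborhood of the convex core has
finite volume.
\end{enumerate}

Bowditch carried the theory over to hyperbolic spaces of all dimensions
\cite{Bowditch93}, and then to all Hadamard manifolds with pinched negative
curvature \cite{Bowditch95}.  In that generality condition (1) may be taken as
the definition of geometrical finiteness.  Condition (2) is equivalent to it
for torsion free groups, but torsion causes a difficulty.  A ball centered
near the fixed set of a large finite subgroup has small volume in the
quotient, even though it may lie in the thick part.  For this reason
Bowditch's volume criterion consists of (2) together with a bound on the
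orders of the finite subgroups.

\subsection{Torsion and finite generation}
Bowditch raised the question of whether this bound can be omitted.  Hamilton
answered it in the negative by constructing a geometrically infinite subgroup
of $\Isom(\Hyp^4)$ that satisfies (2) \cite{Hamilton98}.  Her group is not
finitely generated.  Indeed, by Selberg's Lemma \cite{Selberg60} a finitely
generated group of isometries of a rank one symmetric space is virtually
torsion free, so in that setting the bound is automatic.

In variable curvature this argument breaks down.  Kapovich has constructed
finitely generated discrete groups with unbounded torsion acting on pinched
Hadamard manifolds of every dimension at least four \cite{Kapovich22}.  These
results leave Bowditch's question undecided for finitely generated groups, and
we know of no earlier treatment of this case.  Other characterizations of
geometrical finiteness have been found since, for instance by Kapovich--Liu in
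terms of closed geodesics and nonconical limit points \cite{KapovichLiu19},
but they do not involve volume.

Throughout this article, $X$ is a complete, simply connected Riemannian
manifold of dimension $n\ge 2$ with sectional curvatures in $[-b^2,-1]$.  The
convex core of a discrete group $\Gamma\le\Isom(X)$ is denoted
$\core(\Gamma)$.  See Section~\ref{sec:GeomFinite} for the definitions.

\begin{thm}
\label{thm:Main}
Let $\Gamma\le\Isom(X)$ be discrete, and let $\eta>0$.  Then $\Gamma$ is
geometrically finite if and only if $\Gamma$ is finitely generated and the
$\eta$--neighborhood of\/ $\core(\Gamma)$ has finite volume.
\end{thm}

In fact the volume cannot even grow slowly.  Fix $\eta>0$ and a basepoint in
$X/\Gamma$.  Let $V(r)$ be the volume of the part of the $\eta$--neighborhood
of $\core(\Gamma)$ that lies within a distance $r$ of the basepoint.

\begin{thm}[Volume gap]
\label{thm:Gap}
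Let $\Gamma\le\Isom(X)$ be discrete and finitely generated.  Then either
$\Gamma$ is geometrically finite and $V$ is bounded, or
\[
   \liminf_{r\to\infty} V(r)/r > 0 .
\]
\end{thm}

The linear rate is optimal, since it is attained by the fiber subgroup of a
closed hyperbolic $3$--manifold that fibers over the circle.  Regarded as a
subgroup of $\Isom(\Hyp^4)$, the same group has a convex core of volume zero,
so one cannot take $\eta=0$ in either theorem.

\subsection{Groups that are not finitely generated}
Both theorems follow from a result about arbitrary discrete groups.  It says
that an example such as Hamilton's can fail to be geometrically finite in only
one way, namely by being an infinite union of groups that are.

\begin{thm}
\label{thm:Local}
Let $\Gamma\le\Isom(X)$ be discrete, and suppose that
$\liminf_{r\to\infty} V(r)/r=0$.  Then every finitely generated subgroup of\/
$\Gamma$ is contained in a geometrically finite subgroup of\/ $\Gamma$.
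\end{thm}

The finitely generated subgroups need not themselves be geometrically finite,
as the fiber subgroup above shows.  Combining Theorem~\ref{thm:Local} with a
result of Hruska \cite{Hruska10} gives the following algebraic description.

\begin{cor}
\label{cor:Union}
Let $\Gamma\le\Isom(X)$ be discrete, and suppose that the
$\eta$--neighborhood of\/ $\core(\Gamma)$ has finite volume for some $\eta>0$.
Then $\Gamma$ is the union of a chain $\Gamma_1\le\Gamma_2\le\cdots$ of
geometrically finite subgroups.  Each $\Gamma_i$ is relatively quasiconvex in
$\Gamma_{i+1}$ with respect to the maximal parabolic subgroups of\/
$\Gamma_{i+1}$.
\end{cor}

\subsection{Collapse of the convex core}
Volume enters the proofs only through the function
\[
   m(x) := \#\set{\gamma\in\Gamma}{d(x,\gamma x)\le 1},
\]
which is $\Gamma$--invariant and so descends to $X/\Gamma$.  Let
$\core_k(\Gamma)$ denote the set of points of $\core(\Gamma)$ at which
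$m\le k$.  The central result of the article is the following.

\begin{thm}
\label{thm:Collapse}
Let $\Gamma\le\Isom(X)$ be discrete.  Suppose that, for every $k$, each path
component of\/ $\core_k(\Gamma)$ is bounded.  Then every finitely generated
subgroup of\/ $\Gamma$ is contained in a geometrically finite subgroup of\/
$\Gamma$.
\end{thm}

The idea is to cut the core off along a region where $m$ is large.  Such a
region is covered by convex ``tubes,'' each belonging to an isometry that is
very close to the identity.  We keep the bounded part of the core together
with the tubes that meet the cut.  By the Margulis Lemma the result is
quasiconvex at a large fixed scale, and so its components are quasiconvex.

The tubes of elements of finite order may still be unbounded in the quotient.
We therefore cut them off in turn, using isometries of much larger order.
Each repetition lowers the dimension of a fixed set, so after $n+1$ cuts the
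only unbounded pieces lie in the thin part.  The stabilizer of a component is
then geometrically finite.

Several of the tools are classical.  The estimates for rotational parts are of
the kind used in Gromov's work on almost flat manifolds \cite{BuserKarcher81},
and induction on the dimension of fixed sets is a familiar device in
thick--thin arguments \cite{BGS85}.  The passage from local to global
quasiconvexity is a variant of the local-to-global principles of hyperbolic
geometry \cite{Gromov87}.  Related arguments appear in the convex combination
theorem of Baker--Cooper \cite{BakerCooper08}.

\subsection{Summary of the sections}
Section~\ref{sec:GeomFinite} fixes notation and states the results that we
quote from the literature.  In Section~\ref{sec:Rotation} we estimate the
rotational part of an isometry, and we find elements close to the identity at
points where $m$ is large.  Section~\ref{sec:Quasiconvexity} contains the
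local criterion for quasiconvexity.  In Section~\ref{sec:Construction} we
introduce tubes and prove Theorem~\ref{thm:Collapse}.  The other results
stated above are deduced in Section~\ref{sec:Applications}.

\section{Pinched Hadamard manifolds and geometrical finiteness}
\label{sec:GeomFinite}

We write $[x,y]$ for the geodesic joining two points of $X\cup\partial X$.
The notation $\nbd{S}{r}$ denotes the set of points at a distance at most $r$
from some point of $S$, and $B(x,r)$ denotes a closed ball.  A subset
$Z\subseteq X$ is \emph{$\lambda$--quasiconvex} if
$[z,z']\subseteq\nbd{Z}{\lambda}$ for all $z,z'\in Z$.

We use the following standard facts without further comment (see
\cite{BGS85,BH99}).  Every geodesic triangle with vertices in
$X\cup\partial X$ is $1$--thin, meaning that each side lies in the
$1$--neighborhood of the other two.  Hence quadrilaterals are $2$--thin.  The
\emph{displacement function} $d_g(x):=d(x,gx)$ of an isometry $g$ is convex.
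A finite group of isometries has a fixed point in every nonempty closed convex
set that it preserves, and its fixed set in $X$ is a connected, complete,
totally geodesic submanifold.  Finally, by volume comparison, a ball of radius
$r$ can be covered by a number of balls of radius $s$ that depends only on
$n$, $b$, $r$, and $s$.

For $Q\subseteq X\cup\partial X$, let $\hull(Q)$ be the intersection with $X$
of the smallest closed convex subset of $X\cup\partial X$ containing $Q$.  If
$\Gamma\le\Isom(X)$ is discrete with limit set $\Lambda\Gamma$, then its
\emph{convex core} is
\[
   \core(\Gamma) := \hull(\Lambda\Gamma)/\Gamma \subseteq X/\Gamma .
\]
The next theorem is due to Bowditch and rests on a construction of Anderson
\cite{Anderson83}.  We need it only for one quasiconvexity constant.

\begin{thm}[Section~2.5, \cite{Bowditch95}]
\label{thm:Hull}
There is a constant $\sigma=\sigma(n,b)$ such that
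$\hull(Z)\subseteq\nbd{Z}{\sigma}$ for every $3$--quasiconvex subset
$Z\subseteq X$.
\end{thm}

Let $\Gamma_\mu(x)$ be the subgroup generated by all $\gamma\in\Gamma$ with
$d_\gamma(x)\le\mu$.

\begin{thm}[Margulis Lemma; see Section~3, \cite{Bowditch95}]
\label{thm:Margulis}
There is a constant $\mu_0=\mu_0(n,b)>0$ such that the following holds.  If\/
$\Gamma$ is discrete, $x\in X$, and $\mu\le\mu_0$, then $\Gamma_\mu(x)$ is
virtually nilpotent.  In particular, either $\Gamma_\mu(x)$ is finite or its
limit set consists of one or two points.
\end{thm}

Fix once and for all a positive number $\mu<\min\{\mu_0,1\}$.  The \emph{thin
part} of $X/\Gamma$ is the image of the set of points $x$ for which
$\Gamma_\mu(x)$ is infinite.  The \emph{thick part} is the closure of its
complement.

\begin{defn}
A discrete group $\Gamma$ is \emph{geometrically finite} if the intersection
of $\core(\Gamma)$ with the thick part of $X/\Gamma$ is compact.
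\end{defn}

This is condition F3 of \cite{Bowditch95}, where it is shown to be independent
of $\mu$ and equivalent to the dynamical definition in terms of conical and
bounded parabolic points.  Groups with at most two limit points are
geometrically finite.

\begin{thm}[Section~5, \cite{Bowditch95}; see also \cite{BowditchParabolic}]
\label{thm:Bowditch}
A discrete group $\Gamma$ is geometrically finite if and only if the orders of
its finite subgroups are bounded and $\nbd{\core(\Gamma)}{\eta}$ has finite
volume for some $\eta>0$.  Every geometrically finite group is finitely
generated.
\end{thm}

We close this section by observing that $m$ varies slowly.

\begin{lem}
\label{lem:SlowVariation}
For each $r$ there is a constant $N(r)$ such that $m(y)\le N(r)\,m(x)$
whenever $d(x,y)\le r$.
\end{lem}

\begin{proof}
If $d_\gamma(y)\le1$, then $\gamma x\in B(x,2r+1)$.  Cover this ball by $N(r)$
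balls of radius $1/2$.  If $\gamma x$ and $\gamma'x$ lie in the same one, then
$\gamma^{-1}\gamma'$ moves $x$ by at most $1$.  Thus each of the smaller balls
accounts for at most $m(x)$ elements $\gamma$.
\end{proof}

\section{Isometries close to the identity}
\label{sec:Rotation}

An isometry with a tiny displacement at $x$ can move nearby points a long way,
because it may rotate about $x$.  In this section we control this rotation.

Let $P_x^y\colon T_xX\to T_yX$ denote parallel transport along $[x,y]$.  The
\emph{rotational part} of an isometry $g$ at $x$ is the orthogonal map
\[
   R_x(g) := P_{gx}^{x}\circ Dg_x \colon T_xX\to T_xX .
\]
We set $\rho_g(x):=\norm{R_x(g)-I}$, using the operator norm.  Since the
sectional curvatures are bounded, there is a constant $a=a(n,b)\ge1$ such that
the curvature tensor $\mathcal{R}$ satisfies
$\abs{\mathcal{R}(u,w)v}\le a\,\abs{u\wedge w}\,\abs{v}$.

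The first lemma says that a triangle with one short side has small holonomy,
however long its other sides may be.

\begin{lem}
\label{lem:Holonomy}
For all $x,y,z\in X$ we have $\norm{P_x^z-P_y^zP_x^y}\le a\,d(y,z)$.
\end{lem}

\begin{proof}
Parametrize $[y,z]$ with constant speed by $c\colon[0,1]\to X$, and let
\[
   f(s,t):=\exp_x\bigl(t\exp_x^{-1}c(s)\bigr).
\]
Fix $s$, and suppose $\ell:=d\bigl(x,c(s)\bigr)$ is positive.  The component
of $\partial_sf$ orthogonal to $\partial_tf$ is a Jacobi field vanishing at
$t=0$.  As the curvature is at most $-1$, its norm at time $t$ is at most
$d(y,z)\sinh(t\ell)/\sinh\ell$.  Therefore
\[
   \int_0^1\abs{\partial_tf\wedge\partial_sf}\,dt
   \le d(y,z)\,\frac{\cosh\ell-1}{\sinh\ell}\le d(y,z).
\]
If $\ell=0$, the integrand vanishes.

Extend a unit vector $v_0\in T_xX$ to a field $v(s,t)$ along $f$ that is
parallel in $t$.  Then $\nabla_sv=0$ when $t=0$, and
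$\nabla_t\nabla_sv=\mathcal{R}(\partial_tf,\partial_sf)v$.  Hence
$\abs{\nabla_sv(s,1)}\le a\,d(y,z)$.  Integrating along $c$ gives
$\abs{v(1,1)-P_y^zv(0,1)}\le a\,d(y,z)$.  Since $v(0,1)=P_x^yv_0$ and
$v(1,1)=P_x^zv_0$, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:RotationConstant}
For every isometry $g$ and all $x,y\in X$ we have
\[
   \abs{\rho_g(x)-\rho_g(y)}\le a\bigl(d_g(x)+d_g(y)\bigr).
\]
\end{lem}

\begin{proof}
Isometries commute with parallel transport, so
\[
   P_y^x\,R_y(g)\,P_x^y = P_y^x\,P_{gy}^y\,P_{gx}^{gy}\,Dg_x .
\]
By Lemma~\ref{lem:Holonomy}, replacing $P_{gy}^yP_{gx}^{gy}$ with $P_{gx}^y$
changes the right side by at most $a\,d_g(y)$.  Replacing $P_y^xP_{gx}^y$ with
$P_{gx}^x$ then changes it by at most $a\,d_g(x)$, and the result is $R_x(g)$.
The left side is an orthogonal conjugate of $R_y(g)$, so its distance from the
identity is $\rho_g(y)$.
\end{proof}

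\begin{lem}
\label{lem:Propagation}
If $d(x,y)\le r$, then $d_g(y)\le e^{br}\bigl(d_g(x)+\rho_g(x)\bigr)$.
\end{lem}

\begin{proof}
Write $y=\exp_xv$, and let $w:=R_x(g)v$.  Then $gy=\exp_{gx}(P_x^{gx}w)$.  On
the ball of radius $r$ the map $\exp_x$ is Lipschitz with constant
$\sinh(br)/(br)$, so
\[
   d(y,\exp_xw)\le b^{-1}\sinh(br)\,\rho_g(x).
\]
Now extend $w$ to a parallel field along $[x,gx]$ and exponentiate it.  This
gives a path from $\exp_xw$ to $gy$.  Its velocity vectors are values of
Jacobi fields with vanishing initial derivative, along geodesics of length at
most $r$.  Thus its length is at most $\cosh(br)\,d_g(x)$.  Since $b\ge1$,
adding the two estimates completes the proof.
\end{proof}

\begin{prop}
\label{prop:LargeOrder}
For each $\epsilon>0$ and each integer $q\ge1$ there is a constant $k$ such
that the following holds.  If\/ $\Gamma$ is discrete and $m(x)>k$, then there
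is an element $g\in\Gamma$ of order greater than $q$ \textup{(}possibly
infinite\textup{)} with
\[
   d_g(x)+\rho_g(x)\le\epsilon .
\]
\end{prop}

\begin{proof}
We may assume that $\epsilon\le 3/(aq)$.  Let $\epsilon':=\epsilon/(a+2)$.
The product $B(x,1)\times O(T_xX)$ can be covered by $k$ sets whose
projections to both factors have diameter at most $\epsilon'$, where $k$
depends only on $n$, $b$, and $\epsilon'$.  If $m(x)>k$, then there are
distinct elements $\gamma,\gamma'\in\Gamma$ such that the pairs
$\bigl(\gamma x,R_x(\gamma)\bigr)$ and $\bigl(\gamma'x,R_x(\gamma')\bigr)$ lie
in the same set.

Let $g:=\gamma^{-1}\gamma'$.  Then $g\ne1$ and $d_g(x)\le\epsilon'$.  We also
have
\begin{align*}
   R_x(g) &= (D\gamma_x)^{-1}\,P_{\gamma'x}^{\gamma x}\,D\gamma'_x ,\\
   R_x(\gamma)^{-1}R_x(\gamma')
     &= (D\gamma_x)^{-1}\,P_x^{\gamma x}P_{\gamma'x}^{x}\,D\gamma'_x .
\end{align*}
These two maps differ by at most $a\epsilon'$ by Lemma~\ref{lem:Holonomy}, and
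the second is within $\epsilon'$ of the identity.  Therefore
$d_g(x)+\rho_g(x)\le(a+2)\epsilon'=\epsilon$.

Suppose $g$ has order at most $q$, and let $p$ be a fixed point of $g$.  Then
$R_p(g)=Dg_p$ has an eigenvalue that is a nontrivial root of unity of order at
most $q$.  Hence $q\ge 2$ and $\rho_g(p)\ge2\sin(\pi/q)\ge4/q$.  On the other
hand, Lemma~\ref{lem:RotationConstant} gives $\rho_g(p)\le a\epsilon\le3/q$,
which is a contradiction.
\end{proof}

\section{Local and global quasiconvexity}
\label{sec:Quasiconvexity}

Let $Y\subseteq X$ and $L>0$.  An \emph{$L$--chain} is a finite sequence of
points in which consecutive terms are at a distance at most $L$.  Being joined
by an $L$--chain in $Y$ is an equivalence relation on $Y$, and its classes are
the \emph{$L$--components} of $Y$.

\begin{prop}
\label{prop:LocalToGlobal}
Let $L\ge22$.  Suppose that $[y,y']\subseteq\nbd{Y}{1}$ whenever $y,y'\in Y$
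and $d(y,y')\le L$.  Then every $L$--component $Z$ of\/ $Y$ is
$3$--quasiconvex.
\end{prop}

\begin{proof}
Suppose first that $y,y'\in Z$ and $d(y,y')\le L$.  A point of $Y$ within a
distance $1$ of $[y,y']$ is within $L/2+1\le L$ of an endpoint, and so it
belongs to $Z$.  Thus $[y,y']\subseteq\nbd{Z}{1}$.

Next we claim that if $y,y'\in Z$ and $[y,y']\subseteq\nbd{Z}{4}$, then
$[y,y']\subseteq\nbd{Z}{3}$.  Let $z\in[y,y']$.  If $d(y,z)\le7$, set
$u=w:=y$.  Otherwise let $u$ be the point of $[y,z]$ at a distance $7$ from
$z$, and choose $w\in Z$ with $d(u,w)\le4$.  Define $u'$ and $w'$ in the same
way using $y'$.  Then $d(w,w')\le22\le L$, so $[w,w']\subseteq\nbd{Z}{1}$.

Consider the quadrilateral with vertices $u,u',w',w$.  Its side $[u,w]$ either
is the single point $w$ or stays at a distance at least $3$ from $z$.  The
same is true of $[u',w']$.  Since the quadrilateral is $2$--thin, $z$ lies
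within a distance $2$ of $[w,w']$.  This proves the claim.

Finally let $y_0,\dots,y_l$ be an $L$--chain in $Z$.  We show by induction on
$l$ that $[y_0,y_l]\subseteq\nbd{Z}{3}$.  The case $l=0$ is trivial.  For
$l>0$, the inductive hypothesis and the first paragraph give
\[
   [y_0,y_l]\subseteq\nbd{[y_0,y_{l-1}]\cup[y_{l-1},y_l]}{1}
   \subseteq\nbd{Z}{4},
\]
and the claim completes the induction.
\end{proof}

\section{Construction of geometrically finite subgroups}
\label{sec:Construction}

This section is devoted to the proof of Theorem~\ref{thm:Collapse}.  Let
$\Gamma$ satisfy the hypothesis of that theorem.  We may assume that $\Gamma$
has more than two limit points, since otherwise it is geometrically finite.
Then $C:=\hull(\Lambda\Gamma)$ is a nonempty, closed, convex,
$\Gamma$--invariant set.  Fix a point $o\in C$ and the constants
\[
   L:=\max\{22,\sigma+1\}
   \qquad\text{and}\qquad
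   \epsilon:=\frac{\mu\,e^{-bL}}{3a}.
\]

\subsection{Tubes}

\begin{defn}
An element $g\in\Gamma$ is \emph{small} if $d_g(x)+\rho_g(x)\le\epsilon$ for
some $x\in X$.  The \emph{tube} of a finite set $A$ of small elements is
\[
   T(A):=\set{x\in C}{\text{$d_g(x)\le\epsilon$ for all $g\in A$}}.
\]
In particular, $T(\emptyset)=C$.  We call $A$ \emph{elliptic} if it generates
a finite group.
\end{defn}

Conjugates of small elements are small, and
$\gamma T(A)=T(\gamma A\gamma^{-1})$.

\begin{lem}
\label{lem:Small}
Suppose $g$ is small and $d_g(y)\le\epsilon$.  Then $\rho_g(y)<1$, and
$d_g\le\mu$ throughout $B(y,L)$.
\end{lem}

\begin{proof}
Choose $x$ with $d_g(x)+\rho_g(x)\le\epsilon$.  By
Lemma~\ref{lem:RotationConstant},
\[
   \rho_g(y)\le\rho_g(x)+a\,d_g(x)+a\,d_g(y)\le2a\epsilon<1 .
\]
By Lemma~\ref{lem:Propagation}, on $B(y,L)$ we have
$d_g\le e^{bL}(\epsilon+2a\epsilon)\le\mu$.
\end{proof}

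The next lemma is the source of all the quasiconvexity in the construction.

\begin{lem}
\label{lem:TwoTubes}
Let $A$ and $A'$ be finite sets of small elements.  If $y\in T(A)$ and
$y'\in T(A')$ satisfy $d(y,y')\le L$, then
$[y,y']\subseteq\nbd{T(A)\cup T(A')}{1}$.
\end{lem}

\begin{proof}
Let $E$ be the group generated by $A\cup A'$.  By Lemma~\ref{lem:Small} we
have $E\le\Gamma_\mu(y)$.  We first show that $E$ fixes a point
$p\in C\cup\Lambda\Gamma$.

If $E$ is finite, then it fixes a point of $C$.  Otherwise
Theorem~\ref{thm:Margulis} shows that the $E$--invariant set
$\Lambda E\subseteq\Lambda\Gamma$ has one or two points.  Suppose some
$g\in A\cup A'$ interchanges two such points.  Then $g$ reverses the line
joining them, so it fixes a point $z$ of this line and $Dg_z$ has the
eigenvalue $-1$.  Thus $\rho_g(z)=2$, contradicting Lemma~\ref{lem:Small}.
Therefore $E$ fixes $\Lambda E$ pointwise.

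Let $g\in A$.  Along $[y,p]$ the convex function $d_g$ is nonincreasing,
because it vanishes at $p$ when $p\in C$ and is bounded when
$p\in\Lambda\Gamma$.  The geodesic $[y,p]$ also stays in $C$, so it stays in
$T(A)$.  Similarly $[y',p]$ stays in $T(A')$.  The lemma follows because the
triangle with vertices $y,y',p$ is $1$--thin.
\end{proof}

\subsection{Cutting off the core}
A subset $K\subseteq C$ is \emph{admissible} if it is $\Gamma$--invariant and
has bounded image in $X/\Gamma$.  Equivalently, $K$ is invariant and
$K\subseteq\Gamma B$ for some ball $B$.  If $K$ is admissible, then so is
\[
   K^+:=C\cap\nbd{K}{2L}.
\]
The hypothesis of Theorem~\ref{thm:Collapse} is used only in the following
lemma.

\begin{lem}
\label{lem:Collar}
For each admissible set $J$ and each $k$, there is an admissible set
$K\supseteq J$ such that $m>k$ at every point of $K^+-K$.
\end{lem}

\begin{proof}
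Let $K$ be the set of terminal points of all $2L$--chains $x_0,\dots,x_l$ in
$C$ such that $x_0\in J$ and $m(x_i)\le k$ for $i\ge1$.  Then $K$ is invariant
and contains $J$.  By construction, every point of $K^+$ with $m\le k$ belongs
to $K$.  It remains to see that the image of $K$ is bounded.

Choose a ball $B=B(o,r)$ with $J\subseteq\Gamma(B\cap C)$, and let
\[
   k':=\max\bigl\{N(r)\,m(o),\;N(2L)\,k\bigr\}.
\]
By Lemma~\ref{lem:SlowVariation} we have $m\le k'$ on the convex set
$B\cap C$, and also on each segment $[x_{i-1},x_i]\subseteq C$ of a chain as
above.  Hence the image of $K$ lies in the path component of
$\core_{k'}(\Gamma)$ that contains the image of $o$.  This component is
bounded by hypothesis.
\end{proof}

For an elliptic set $A$, let $\Fix(A)\subseteq X$ be the set of common fixed
points of its elements.

\begin{prop}
\label{prop:Levels}
Let $J$ be admissible.  There are admissible sets $K_0,\dots,K_n$ and families
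$\A_0,\dots,\A_{n+1}$ of finite sets of small elements, with $J\subseteq K_0$
and $\A_0=\{\emptyset\}$, having the following properties.
\begin{enumerate}
\item \label{item:Finite}
Each $\A_j$ is a union of finitely many $\Gamma$--conjugacy classes.
\item \label{item:Dimension}
If $A\in\A_j$ is elliptic, then $\dim\Fix(A)\le n-j$.  In particular, no
member of $\A_{n+1}$ is elliptic.
\item \label{item:Nested}
If $j<n$, then $K_j^+\subseteq K_{j+1}$.
\item \label{item:Cover}
If $A\in\A_j$ is elliptic and $y\in T(A)\cap(K_j^+-K_j)$, then $y\in T(A')$
for some $A'\in\A_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The family $\A_0$ satisfies (\ref{item:Finite}) and (\ref{item:Dimension}).
Suppose that $j\le n$ and that $\A_0,\dots,\A_j$ and $K_0,\dots,K_{j-1}$ have
been chosen.  We construct $K_j$ and $\A_{j+1}$.

If $A$ is elliptic, then $\Fix(A)$ is nonempty, so its pointwise stabilizer in
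$\Gamma$ is finite.  By (\ref{item:Finite}) there is an integer $q\ge1$
bounding the orders of these stabilizers for all elliptic $A\in\A_j$.  Let $k$
be the constant given by Proposition~\ref{prop:LargeOrder} for $\epsilon$ and
$q$.  By Lemma~\ref{lem:Collar} there is an admissible set $K_j$ with $m>k$ on
$K_j^+-K_j$, such that $K_j$ contains $J$ if $j=0$ and contains $K_{j-1}^+$ if
$j>0$.  This takes care of (\ref{item:Nested}).

Let $\A_{j+1}$ consist of all sets $A\cup\{g\}$ such that
\begin{itemize}
\item $A\in\A_j$ is elliptic,
\item $g$ is a small element of order greater than $q$, and
\item the tube $T\bigl(A\cup\{g\}\bigr)$ meets $K_j^+$.
\end{itemize}
This family is invariant under conjugation.  Choose a ball $B$ with
$K_j^+\subseteq\Gamma B$.  Every member of $\A_{j+1}$ has a conjugate whose
tube meets $B$.  Only finitely many elements of $\Gamma$ move some point of
$B$ by at most $\epsilon$, so (\ref{item:Finite}) holds for $\A_{j+1}$.

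Suppose $A\cup\{g\}\in\A_{j+1}$ is elliptic.  By the choice of $q$, the
element $g$ does not fix $\Fix(A)$ pointwise.  Therefore
$\Fix\bigl(A\cup\{g\}\bigr)$ is a nonempty, closed, proper submanifold of the
connected manifold $\Fix(A)$.  Its dimension is smaller than that of
$\Fix(A)$, which gives (\ref{item:Dimension}).

Finally let $A$ and $y$ be as in (\ref{item:Cover}).  Since $m(y)>k$, there is
an element $g$ of order greater than $q$ with $d_g(y)+\rho_g(y)\le\epsilon$.
Then $g$ is small and $y\in T\bigl(A\cup\{g\}\bigr)\cap K_j^+$, so we may take
$A':=A\cup\{g\}$.
\end{proof}

\subsection{The subgroup}
Let $H\le\Gamma$ be generated by a finite set $\mathcal{S}$ containing the
identity.  Apply Proposition~\ref{prop:Levels} to the admissible set
\[
   J:=\Gamma\cdot\bigcup_{s\in\mathcal{S}}[o,so].
\]
Define $Y\subseteq C$ to be the union of the following sets, where $j$ ranges
over $0,\dots,n+1$:
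\begin{itemize}
\item the truncated tube $T(A)\cap K_j^+$, for each elliptic $A\in\A_j$, and
\item the whole tube $T(A)$, for each $A\in\A_j$ that is not elliptic.
\end{itemize}
Sets of the first kind occur only for $j\le n$, by (\ref{item:Dimension}).
The set $Y$ is $\Gamma$--invariant.  It contains $T(\emptyset)\cap K_0^+$, and
hence it contains $J$.

The point of the construction is that the truncations cannot be seen locally.

\begin{lem}
\label{lem:LocalTube}
For each $y\in Y$ there is a finite set $A$ of small elements such that
$y\in T(A)$ and $T(A)\cap B(y,2L)\subseteq Y$.
\end{lem}

\begin{proof}
The conclusion is clear in two cases.  The first is that $y\in T(A)$ for some
nonelliptic $A\in\A_j$, since then $T(A)\subseteq Y$.  The second is that
$y\in T(A)\cap K_j$ for some elliptic $A\in\A_j$, since then
$T(A)\cap B(y,2L)\subseteq T(A)\cap K_j^+$.

Any other point $y\in Y$ would lie in $T(A)\cap(K_j^+-K_j)$ for some elliptic
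$A\in\A_j$.  By (\ref{item:Cover}) we then have $y\in T(A')$ for some
$A'\in\A_{j+1}$.  If $A'$ is not elliptic, we are in the first case.  If $A'$
is elliptic, then $j<n$ by (\ref{item:Dimension}) and $y\in K_{j+1}$ by
(\ref{item:Nested}), so we are in the second case.
\end{proof}

\begin{cor}
\label{cor:Quasiconvex}
Every $L$--component of\/ $Y$ is $3$--quasiconvex.
\end{cor}

\begin{proof}
Let $y,y'\in Y$ with $d(y,y')\le L$, and let $A$ and $A'$ be the sets that
Lemma~\ref{lem:LocalTube} provides for $y$ and $y'$.  By
Lemma~\ref{lem:TwoTubes}, each point of $[y,y']$ lies within a distance $1$ of
a point $w\in T(A)\cup T(A')$.  The point $w$ is within $L+1\le2L$ of both $y$
and $y'$, and so $w\in Y$.  Now apply Proposition~\ref{prop:LocalToGlobal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Collapse}]
Let $Z$ be the $L$--component of $Y$ containing $o$, and let $G$ be its
stabilizer in $\Gamma$.  Since $\Gamma$ permutes the $L$--components of $Y$,
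we have the following criterion.
\begin{equation}
\tag{$*$}
\label{eqn:Block}
   \text{If $z,z'\in Z$ and $\gamma\in\Gamma$ satisfy
   $d(\gamma z,z')\le L$, then $\gamma\in G$.}
\end{equation}
For each $s\in\mathcal{S}$ the segment $[o,so]$ lies in $Y$, so $so\in Z$ and
$s\in G$.  Thus $H\le G$.  We will show that $G$ is geometrically finite.

First we check that $Z\cap K_n^+$ has bounded image in $X/G$.  Choose finitely
many balls $B_i$ of radius $L/2$ whose $\Gamma$--translates cover $K_n^+$.
Suppose $\gamma B_i$ and $\gamma'B_i$ contain points $z$ and $z'$ of $Z$
respectively.  Then $\gamma'\gamma^{-1}z$ and $z'$ both lie in $\gamma'B_i$,
so $\gamma'\gamma^{-1}\in G$ by (\ref{eqn:Block}).  Hence the translates of
$B_i$ that meet $Z$ lie in a single $G$--orbit, which proves the assertion.

The limit set $\Lambda G$ lies in the closure of $Z$, because $Go\subseteq Z$.
By Corollary~\ref{cor:Quasiconvex} and Theorem~\ref{thm:Hull} we have
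\[
   \hull(\Lambda G)\subseteq\hull(Z)\subseteq\nbd{Z}{\sigma}.
\]
Let $x\in\hull(\Lambda G)$ be a point whose image lies in the thick part of
$X/G$, and choose $z\in Z$ with $d(x,z)\le\sigma$.

Suppose $z\in T(A)$ for some nonelliptic $A\in\A_j$.  Each $g\in A$ moves $z$
by at most $\epsilon\le L$, so $A\subseteq G$ by (\ref{eqn:Block}).  Since
$B(x,1)\subseteq B(z,L)$, Lemma~\ref{lem:Small} shows that $G_\mu(x')$
contains the infinite group generated by $A$ for every $x'\in B(x,1)$.  But
then the image of $x$ is an interior point of the thin part of $X/G$, contrary
to the choice of $x$.

Therefore $z$ lies in one of the truncated tubes, and so $z\in Z\cap K_n^+$ by
(\ref{item:Nested}).  It follows that the intersection of $\core(G)$ with the
thick part of $X/G$ is bounded.  It is also closed, and hence it is compact.
\end{proof}

\section{Applications to volume}
\label{sec:Applications}

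In this section we prove Theorems \ref{thm:Main}, \ref{thm:Gap},
and~\ref{thm:Local} and Corollary~\ref{cor:Union}.  We begin by comparing $m$
with the volume of balls in the quotient.

\begin{lem}
\label{lem:Volume}
For each $r>0$ there is a constant $c=c(n,b,r)\ge1$ such that the following
holds.  If\/ $\Gamma$ is discrete and $x\in X/\Gamma$, then the ball of radius
$r$ about $x$ has volume between $c^{-1}/m(x)$ and $c/m(x)$.
\end{lem}

\begin{proof}
Lift $x$ to $X$.  The ball in question is the image of $B(x,r)$, and almost
every point of $X$ has trivial stabilizer.  Let $r':=\min\{r,1/2\}$.  If $y$
and $\gamma y$ both lie in $B(x,r')$, then $d_\gamma(x)\le1$.  Thus the
quotient map is at most $m(x)$--to--one on $B(x,r')$, and the volume is at
least $\vol B(x,r')/m(x)$.

On the other hand, if $y\in B(x,r)$ and $d_\gamma(x)\le1$, then
$\gamma y\in B(x,r+1)$.  So almost every point of the image of $B(x,r)$ has at
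least $m(x)$ preimages in $B(x,r+1)$, and the volume is at most
$\vol B(x,r+1)/m(x)$.  The volumes of balls in $X$ are bounded above and below
in terms of $n$, $b$, and the radius.
\end{proof}

\begin{cor}
\label{cor:AnyEta}
If\/ $\nbd{\core(\Gamma)}{\eta}$ has finite volume for one $\eta>0$, then it
has finite volume for every $\eta>0$.
\end{cor}

\begin{proof}
Let $\{x_i\}$ be a maximal $1$--separated subset of $\core(\Gamma)$.  The
balls of radius $\min\{\eta,1/3\}$ about the $x_i$ are disjoint and lie in
$\nbd{\core(\Gamma)}{\eta}$, while those of radius $\eta+1$ cover it.  By
Lemma~\ref{lem:Volume}, its volume is finite if and only if
$\sum_i1/m(x_i)<\infty$.  This condition does not involve $\eta$.
\end{proof}

\begin{lem}
\label{lem:Linear}
If some $\core_k(\Gamma)$ has an unbounded path component, then
$\liminf_{r\to\infty}V(r)/r>0$.
\end{lem}

\begin{proof}
Choose a point of this component, at a distance $r_0$ from the basepoint, say.
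For each integer $i\ge0$ the component contains a point $x_i$ at a distance
exactly $r_0+i$ from the basepoint.  The balls of radius $\min\{\eta,1/3\}$
about the $x_i$ are disjoint and lie in $\nbd{\core(\Gamma)}{\eta}$.  By
Lemma~\ref{lem:Volume} each has volume at least $1/(ck)$, where $c$ does not
depend on $i$.  Hence $V(r)\ge(r-r_0-1)/(ck)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Local}]
By Lemma~\ref{lem:Linear}, every path component of every $\core_k(\Gamma)$ is
bounded.  Thus Theorem~\ref{thm:Collapse} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and~\ref{thm:Gap}]
If $\Gamma$ is geometrically finite, then by Theorem~\ref{thm:Bowditch} and
Corollary~\ref{cor:AnyEta} it is finitely generated and $V$ is bounded.
Conversely, suppose $\Gamma$ is finitely generated and
$\liminf_{r\to\infty}V(r)/r=0$, as is the case when $V$ is bounded.  By
Theorem~\ref{thm:Local}, the group $\Gamma$ is contained in one of its own
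geometrically finite subgroups.  In other words, $\Gamma$ is geometrically
finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Union}]
Enumerate the elements of $\Gamma$ as $\gamma_1,\gamma_2,\dots$, and let
$\Gamma_0$ be trivial.  If $\Gamma_i$ is geometrically finite, then it is
finitely generated by Theorem~\ref{thm:Bowditch}.  By Theorem~\ref{thm:Local}
there is a geometrically finite subgroup $\Gamma_{i+1}$ containing both
$\Gamma_i$ and $\gamma_{i+1}$.  The union of the $\Gamma_i$ is $\Gamma$.

Hruska has shown that a subgroup of a geometrically finite subgroup of
$\Isom(X)$ is relatively quasiconvex, with respect to the maximal parabolic
subgroups, if and only if it is geometrically finite
\cite[Corollary~1.3]{Hruska10}.  This gives the last assertion.
\end{proof}

Finally we record a characterization of finitely generated, geometrically
infinite groups that does not mention volume.

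\begin{cor}
A finitely generated discrete group $\Gamma\le\Isom(X)$ is geometrically
infinite if and only if\/ $\core_k(\Gamma)$ has an unbounded path component
for some $k$.
\end{cor}

\begin{proof}
If there is no such component, then $\Gamma$ is geometrically finite by
Theorem~\ref{thm:Collapse}.  If there is one, then $V$ is unbounded by
Lemma~\ref{lem:Linear}, so $\Gamma$ is geometrically infinite by
Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
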